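\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\MP}{M_{\rm P}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\mKK}{m_{\rm KK}}
\newcommand{\GeV}{~{\rm GeV}}
\newcommand{\TeV}{~{\rm TeV}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Weak Scale Supersymmetry\\ Beyond the Gravity Loop Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supergravity loops are usually taken to give scalar masses of at least
$\mg^2/4\pi\MP$, which limits the gravitino mass in theories with weak scale
supersymmetry. This paper shows that the limit can be exceeded in a
five-dimensional model with a stabilized radius and perturbative gauge coupling
unification. The one-loop mass is known to vanish when the radius is fixed by
the supergravity Casimir energy alone. We derive a formula for what remains,
valid to all orders in the visible couplings and for gravitino masses up to the
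compactification scale. The two-loop gauge contribution cancels as well. The
first surviving terms are a two-loop Yukawa term and a three-loop gauge term,
and we compute both. The largest induced mass is $3.8\,y_t\mg^2/16\pi^2\MP$.
TeV superpartners are then compatible with $\mg\simeq5\times10^{11}\GeV$, with
no tuning in the gravitational sector except that of the cosmological constant.
\end{abstract}

\newpage

\noindent
Supersymmetry (SUSY) protects the weak scale only if the partners of the
standard model particles are not far above a TeV. The gravitino plays no direct
part in this protection, and its mass may be set by very different physics. How
heavy it can be matters for cosmology, and it decides which compactifications
can accommodate weak scale SUSY.

Anomaly mediation \cite{AMSB} allows $\mg\sim100\TeV$. Luty \cite{Luty} showed
that a warped extra dimension can suppress anomaly mediation too, and reached
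$\mg\sim10^9\GeV$ while keeping perturbative unification. One obstacle to going
further appears to be universal. Supergravity loops are cut off only at the
Kaluza--Klein (KK) scale, and give the visible scalars
\begin{equation}\label{oneloop}
|\Delta m^2|\sim\frac{\mg^2\,\mKK^2}{16\pi^2\MP^2},
\end{equation}
where $\MP=2.4\times10^{18}\GeV$. This effect has been computed in flat
\cite{AQ,GR,RSS,Buch} and warped \cite{GRSST} space. The lightest gravitino has
$\mg\lesssim\mKK$, so superpartner masses of order $m_{\rm soft}$ require
\begin{equation}\label{oldbound}
\mg^2\lesssim4\pi\MP\,m_{\rm soft}.
\end{equation}

Antoniadis and Quir\'os \cite{AQ} observed that Scherk--Schwarz breaking
\cite{SS} can saturate this bound with the fundamental scale at the unification
scale. They estimated a compactification scale of order $10^{12}\GeV$. With the
coefficient in Eq.~\eqref{unscreened} below, scalar masses of $1.5\TeV$
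correspond to $\mg=2\times10^{11}\GeV$. In the minimal model the scalars are
tachyonic and the radius is not stabilized; see Ref.~\cite{BG} for a recent
account. Bulk hypermultiplets can fix the radius, but they add flavor-violating
masses as large as Eq.~\eqref{oneloop} \cite{LO}. Sequestered string models
reach $10^{10}$--$10^{11}\GeV$ \cite{LVS}, within the same bound. The gravitino
can also be removed altogether \cite{GLN}, but gravity loops then force the
standard model to be composite below $10^{11}\GeV$, and conventional
unification is lost.

In this paper we show that Eq.~\eqref{oldbound} can be relaxed to
\begin{equation}\label{newbound}
\mg^2\lesssim\frac{16\pi^2}{3.8\,y_t}\,\MP\,m_{\rm soft},
\end{equation}
where $y_t$ is the top Yukawa coupling at the compactification scale.

Our starting point is due to Rattazzi, Scrucca and Strumia (Sect.~7.3 of
Ref.~\cite{RSS}). Following Pont\'on and Poppitz \cite{PP}, they stabilized the
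radius with the Casimir energy of supergravity and a brane-localized Einstein
term. Working to lowest order in SUSY breaking, they found that the one-loop
scalar mass is proportional to the force on the radion, and so vanishes in the
vacuum. They left the remaining masses to a calculation with one more
gravitational loop. The proportionality holds because brane matter acts on
supergravity like a displacement of the brane \cite{GRSST}.

This zero does not by itself tell us how heavy the gravitino can be. For that
we must take $\mg\sim\mKK$, where the 4D effective supergravity fails. We must
also include visible gauge and Yukawa loops, which are far larger than a second
gravitational loop. The new results are the general formula,
Eq.~\eqref{master}, the cancellation of gauge loops at two-loop order, and the
masses in Eqs.~\eqref{twoloop} and \eqref{threeloop}.

We now describe the model. The bulk is a flat interval $0\le y\le L$ containing
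minimal 5D supergravity and no other light fields. The visible fields $Q$ and
the standard model gauge multiplets live at $y=L$. The hidden brane at $y=0$
carries a supersymmetric Einstein term, which we parameterize by a length
$\alpha\gg1/M_5$. Our normalization is fixed by the zero-mode lagrangian
\begin{equation}\label{tree}
{\cal L}=\int d^4\theta\,\phi^\dagger\phi
\left[-6M_5^3(L+\alpha)+Q^\dagger Q\right]+\cdots,
\qquad
\MP^2=2M_5^3(L+\alpha),
\end{equation}
where $\phi$ is the conformal compensator and $L$ stands for the real part of
the radion superfield. This is the normalization of $M_5$ in Ref.~\cite{Luty}.
A constant background for $Q$ acts at tree level as an Einstein term on the
visible brane, with length
\begin{equation}\label{beta}
\beta=-\frac{Q^\dagger Q}{6M_5^3}.
\end{equation}
SUSY is broken by a Scherk--Schwarz twist: the supersymmetries preserved by the
two branes differ by an $SU(2)_R$ rotation through an angle
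$0<\vartheta\le\pi/2$. We do not expand in $\vartheta$.

A graviton mode of mass $m$ obeys $h''=-m^2h$, with $h'=-\alpha m^2h$ at $y=0$
and $h'=\beta m^2h$ at $y=L$. The wavefunctions of its spin $\frac32$ partners
form the doublet $(h,h'/m)$, which the twist rotates by $\vartheta$. The masses
are therefore the values of $|m|$ for which
\begin{equation}\label{spectrum}
\Phi(m)\equiv mL+\arctan\alpha m+\arctan\beta m=
\begin{cases}
n\pi & \text{(bosons, $n\ge0$)},\\
n\pi+\vartheta & \text{(gravitinos, $n\in\mathbb Z$)}.
\end{cases}
\end{equation}
Each massive bosonic level has $5+3$ states, and each gravitino level has 4.
For Euclidean 4D momentum $p$, define
\begin{equation}\label{u}
u(p)=e^{2i\Phi(ip)}
=\frac{1-\alpha p}{1+\alpha p}\,\frac{1-\beta p}{1+\beta p}\,e^{-2pL},
\end{equation}
and let $N=(1+\alpha p)(1+\beta p)e^{pL}$. Up to constants and powers of $p$,
the determinants of the two towers are $N(1-u)$ and
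$N^2|1-e^{2i\vartheta}u|^2$. They enter the vacuum energy with weights
$\frac82$ and $-\frac42$, so $N$ cancels and
\begin{equation}\label{V}
V=\frac1{2\pi^2}\int_0^\infty dp\,p^3\ln\frac{1-u}{|1-e^{2i\vartheta}u|}.
\end{equation}
For $\alpha=\beta=0$ and small $\vartheta$ this reduces to the known result
$-3\zeta(3)\vartheta^2/8\pi^2L^4$ \cite{RSS,LO}.

Set $\beta=0$. For $L\gg\alpha$ we have $u\simeq e^{-2pL}$ and
$V\propto-1/L^4$. For $L\ll\alpha$ we have $u\simeq-e^{-2pL}$ and
$V\propto+1/L^4$. Hence $V$ has a negative global minimum at finite $L$. We
cancel the cosmological constant with a SUSY breaking sector on the hidden
brane, which adds an $L$-independent constant $F^2$ to $V$. The vacuum
condition is then
\begin{equation}\label{sumrule}
\frac{\partial V}{\partial L}=\int_0^\infty dp\,\sigma(p)=0,
\qquad
\sigma(p)=\frac{2p^4\sin^2\vartheta}{\pi^2}\,
\frac{u\,(1+u)}{(1-u)\,|1-e^{2i\vartheta}u|^2}.
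\end{equation}
Since $|u|<1$, the function $\sigma$ has the sign of $1-\alpha p$. Momenta
below $1/\alpha$ pull the branes together, and higher momenta push them apart.

To first order in $\beta$, Eq.~\eqref{u} depends only on $L+\beta$. A free
visible scalar therefore gets $m^2=-(\partial V/\partial L)/6M_5^3$ for any
twist, and this vanishes by Eq.~\eqref{sumrule}. For comparison, the
unstabilized model with $\alpha=0$ and $\vartheta=\pi/2$ has $\mg=\pi/2L$ and
\begin{equation}\label{unscreened}
m^2=-\frac{124\,\zeta(5)}{\pi^4}\,\frac{\mg^4}{16\pi^2\MP^2}
\simeq-1.32\,\frac{\mg^4}{16\pi^2\MP^2}.
\end{equation}

We now turn on the visible interactions. We work to first order in $1/M_5^3$
and to all orders in the visible couplings.\footnote{The use of current
correlators and their operator product expansion is borrowed from general gauge
mediation \cite{GGM}.} Put the visible sector in a supersymmetric vacuum with
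small expectation values along its flat directions, and integrate it out in a
background of linearized supergravity. The visible brane is locally
supersymmetric. The resulting quadratic action can therefore contain only the
two gauge-invariant parts of the 4D supergravity multiplet, which have
superspin $\frac32$ and superspin 0.

The superspin 0 term, which contains the effects of the conformal anomaly, does
not contribute. In the linearized 5D action \cite{LLP} the $y$-dependent radion
superfield appears only as a Lagrange multiplier for the invariant superspin 0
field at the same $y$; see Eq.~(3.15) of Ref.~\cite{GRSST}. A brane term
quadratic in that field is removed by shifting the multiplier at $y=L$, with
unit Jacobian. This step is local in $y$, so it is unaffected by the twist,
which can be placed at the hidden brane.

The superspin $\frac32$ term is that of an Einstein term with a
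momentum-dependent coefficient. It replaces $Q^\dagger Q$ in Eq.~\eqref{beta}
by a form factor $\Omega(p)$. The form factor is the same for all members of
the multiplet, so it can be read off from the Euclidean action for a transverse
traceless metric perturbation,
\begin{equation}\label{Omegadef}
\Delta S=-\frac1{24}\int\frac{d^4p}{(2\pi)^4}\,p^2\,\Omega(p)\,|h_{\mu\nu}(p)|^2.
\end{equation}
The determinants leading to Eq.~\eqref{V} are evaluated one momentum at a time,
so the same formula holds with $\beta=-\Omega(p)/6M_5^3$. To first order,
\begin{equation}\label{DeltaV}
\Delta V=-\frac1{6M_5^3}\int_0^\infty dp\,\sigma(p)\,\Omega(p).
\end{equation}

The weight $\sigma$ vanishes as $p^3$ at small $p$ and falls exponentially at
large $p$. The integral thus comes from $p\sim1/L$, far above the visible mass
scales, and we can use the operator product expansion
\begin{equation}\label{OPE}
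\Omega(p)=(\text{field independent})
+\sum_{ij}c_{ij}(p,\mu)\,\langle Q_i^\dagger Q_j\rangle_\mu+\cdots.
\end{equation}
Here $\mu$ is the renormalization scale, and the omitted operators are
suppressed by powers of $1/p$. The soft mass matrix is therefore
\begin{equation}\label{master}
m^2(\mu)=-\frac1{6M_5^3}\int_0^\infty dp\,\sigma(p)\,c(p,\mu).
\end{equation}
By Eq.~\eqref{sumrule}, \emph{every term in $c$ that is independent of $p$
drops out, at any loop order}. In perturbation theory $c$ is a series in
$\ln p$. If $\dot c=\partial c/\partial\ln p$, the leading mass at $\mu\sim1/L$
is
\begin{equation}\label{leading}
m^2=\frac{I\,\dot c}{96\pi^2M_5^3L^5},
\qquad
I\equiv-16\pi^2L^5\int_0^\infty dp\,\sigma(p)\ln\alpha p.
\end{equation}
The product $\sigma\ln\alpha p$ is nowhere positive, so $I>0$ for every twist.

The logarithm is fixed by the renormalization group. In background supergravity
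the only counterterm proportional to $Q^\dagger Q$ is the wavefunction
renormalization, because SUSY ties the coupling to curvature to the kinetic
term. The field-dependent part of $\Omega(p)$ is thus finite and independent of
$\mu$. It follows that $c$ obeys the same equation in $\mu$ as a soft mass
matrix, $dm^2/d\ln\mu=B[m^2]$, with gaugino masses and $A$ terms set to zero.
Write the boundary value as $c(p,p)=1+\delta$, where $\delta$ is a function of
the couplings at the scale $p$ that starts at one loop. Then at $\mu=p$
\begin{equation}\label{cdot}
\dot c=\frac{d\delta}{d\ln p}-B[1+\delta].
\end{equation}
Let the superpotential be $\frac16Y_{ijk}Q_iQ_jQ_k$, and define
$P_{ij}=\sum_{kl}Y^*_{ikl}Y_{jkl}$. For diagonal $m^2$ the one-loop equation is
\cite{MV}
\begin{equation}\label{RGE}
16\pi^2B[m^2]_{ij}=\sum_{kl}Y^*_{ikl}Y_{jkl}
\left(\tfrac12m_i^2+\tfrac12m_j^2+m_k^2+m_l^2\right)
+2g_Y^2q_i\,\delta_{ij}\tr(q\,m^2),
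\end{equation}
where $q$ is hypercharge. The terms involving $\delta$ in Eq.~\eqref{cdot} are
of two-loop order, and $\tr q=0$. At one visible loop we therefore find
\begin{equation}\label{cdotY}
\dot c=-\frac{3P}{16\pi^2}.
\end{equation}
The gauge couplings do not appear.

We can check Eq.~\eqref{cdotY} by computing $\Omega(p)$ directly. The same
calculation gives the gauge part of $\delta$, which we need at the next order.
At one loop the stress tensor correlator has the spectral representation
\begin{equation}\label{disp}
\Omega(p)=\Omega(0)+a\,p^2+\frac{p^2}{320\pi^2}\int ds\,\frac{\rho(s)}{s+p^2},
\end{equation}
where $a$ is a field-independent counterterm. For a particle of mass $m$, let
$r=m^2/s$ and $v=\sqrt{1-4r}$. Above threshold, a real scalar, a Majorana
fermion and a massive vector contribute
\begin{equation}
\rho_0=v^5,\qquad\rho_{1/2}=v^3(3+8r),\qquad\rho_1=v\,(13+56r+48r^2).
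\end{equation}
These are the relative two-body widths of a spin 2 particle coupled to
$T_{\mu\nu}$ \cite{HLZ}.\footnote{The normalization of Eq.~\eqref{disp} follows
from the scalar loop. There are two contractions, the angular average of
$(h_{ij}\ell_i\ell_j)^2$ is $\frac2{15}|h|^2(sv^2/4)^2$, and the two-particle
spectral weight is $v/16\pi^2$. The product is $s^2v^5|h|^2/960\pi^2$. A factor
of 3 converts from $\MP^2$ to $\Omega$.} A massive chiral multiplet and a
massive vector multiplet then give
\begin{align}
\rho_{\rm C}&=2\rho_0+\rho_{1/2}=5v^3=5-30r+O(r^2),\label{rhoC}\\
\rho_{\rm V}&=\rho_0+2\rho_{1/2}+\rho_1=20v\,(1+2r)=20+O(r^2).\label{rhoV}
\end{align}
The total $\rho(\infty)$ is field independent, and only the terms linear in $r$
produce $m^2\ln p$ at large $p$. Each chiral multiplet gives
$-3m^2\ln p/16\pi^2$, and the sum of their squared masses is $Q^\dagger PQ$.
Vector multiplets give no logarithm. This reproduces Eq.~\eqref{cdotY}.

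The constant left by a vector multiplet follows from $v(1+2r)=d(sv^3)/ds$,
which gives
\begin{equation}\label{const}
\frac1{320\pi^2}\int_0^\infty ds\,\left[\rho_{\rm V}(s)-20\right]
=-\frac{6m^2}{16\pi^2}.
\end{equation}
At zero momentum the Einstein term is fixed by the effective kinetic function,
as in Eq.~\eqref{tree}. So $\Omega(0)$ is the one-loop K\"ahler potential
\cite{Kahler},
\begin{equation}\label{K}
K=Q^\dagger Q
-\frac1{32\pi^2}\tr M_{\rm C}^2\left(\ln\frac{M_{\rm C}^2}{\mu^2}-1\right)
+\frac1{16\pi^2}\tr M_{\rm V}^2\left(\ln\frac{M_{\rm V}^2}{\mu^2}-1\right),
\end{equation}
where $M_{\rm C}^2$ and $M_{\rm V}^2$ are the squared mass matrices of the
chiral and vector multiplets.

To match onto Eq.~\eqref{OPE} we also need the expectation value of the
operator. A universal soft mass is the $\theta^4$ component of a common
wavefunction factor $Z$ \cite{AGLR}, so
$\langle Q^\dagger Q\rangle_\mu=\partial K/\partial\ln Z$. The tree term and
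$M_{\rm V}^2$ scale as $Z$, and $M_{\rm C}^2$ scales as $Z^{-2}$. Each massive
multiplet of either type then contributes $m^2\ln m^2/16\pi^2$ both to
$\langle Q^\dagger Q\rangle_\mu$ and to Eq.~\eqref{disp} at large $p$. The mass
logarithms agree, as Eq.~\eqref{OPE} requires. For the gauge terms,
\begin{equation}
\Omega(p)\to K-\frac{6\tr M_{\rm V}^2}{16\pi^2},
\qquad
\langle Q^\dagger Q\rangle_\mu=K+\frac{\tr M_{\rm V}^2}{16\pi^2}.
\end{equation}
We have $\tr M_{\rm V}^2=2\sum_ag_a^2\,Q^\dagger C_aQ$, where $C_a$ is the
quadratic Casimir of the gauge factor $a$. Hence\footnote{Flat directions do
not detect a term in $\delta$ proportional to hypercharge. At one loop such a
term comes from a closed matter loop, and is proportional to $\tr q=0$.}
\begin{equation}\label{delta}
\delta=-\frac{14}{16\pi^2}\sum_ag_a^2C_a+(\text{a multiple of }P).
\end{equation}

Now consider a field with no Yukawa couplings, for which Eq.~\eqref{cdotY}
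vanishes. Let $S_a$ be the total Dynkin index of the chiral fields, and $G_a$
the adjoint Casimir. We use the $\overline{\rm DR}{}'$ scheme, in which soft
masses are components of $Z$ as assumed above \cite{AGLR}. For such a field
\cite{MV},
\begin{equation}
B[1+\delta]=\frac8{(16\pi^2)^2}\sum_ag_a^4C_aS_a,
\qquad
\frac{dg_a^2}{d\ln p}=\frac{2(S_a-3G_a)\,g_a^4}{16\pi^2}.
\end{equation}
The hypercharge terms in $B$ at this order are proportional to $\tr(qC_a)$ and
$\tr(qP)$. The first vanishes by anomaly cancellation, and the second by gauge
invariance of the superpotential. Equations \eqref{cdot} and \eqref{delta} give
\begin{equation}\label{cdotg}
\dot c=-\frac{12}{(16\pi^2)^2}\sum_ag_a^4C_a\,(3S_a-7G_a).
\end{equation}

It remains to evaluate $I$. We take the maximal twist $\vartheta=\pi/2$, which
is a natural choice because it preserves a $U(1)_R$ symmetry. Let $x=2pL$,
$x_0=2L/\alpha$ and $t=\ln(x/x_0)$, so that $u=-e^{-x}\tanh(t/2)$. Then
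\begin{equation}
\int_0^\infty dx\,\frac{x^4u}{1-u^2}=0,
\qquad
I=-\int_0^\infty dx\,\frac{x^4u\,t}{1-u^2}.
\end{equation}
The weight $x^4e^{-x}$ is concentrated where both $u$ and $t$ are small.
Dropping $u^2$ and replacing $\tanh(t/2)$ by $t/2$ gives $x_0=e^{\psi(5)}=4.51$
and $I=12\psi'(5)=2.66$, where $\psi$ is the digamma function. The cubic term
of the $\tanh$ lowers $I$ by $3\psi'(5)^2+\psi'''(5)=0.17$. The higher terms of
the $\tanh$ and the powers of $u^2$ each raise it by about $1\%$, and $x_0$
moves by less than $1\%$ in all. Thus $x_0\simeq4.52$ and $I\simeq2.5$. From
Eq.~\eqref{spectrum},
\begin{equation}
\alpha\simeq0.44\,L,\qquad\mg\simeq\frac{1.11}L,\qquad\mKK\simeq\frac{2.34}L,
\end{equation}
and Eq.~\eqref{leading} becomes
\begin{equation}
m^2=\frac{I\,(1+\alpha/L)}{3(\mg L)^4}\,\frac{\mg^4}{16\pi^2\MP^2}\,\dot c
\simeq0.8\,\frac{\mg^4}{16\pi^2\MP^2}\,\dot c.
\end{equation}

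The gravitational contribution to the scalar masses at the scale $1/L$ is
therefore
\begin{equation}\label{twoloop}
m^2_{ij}\simeq-2.4\,P_{ij}\left(\frac{\mg^2}{16\pi^2\MP}\right)^2
\end{equation}
at two loops. For fields without Yukawa couplings it starts at three loops,
\begin{equation}\label{threeloop}
m^2\simeq-\frac{9.5}{16\pi^2}\sum_ag_a^4C_a\,(3S_a-7G_a)
\left(\frac{\mg^2}{16\pi^2\MP}\right)^2.
\end{equation}
The top Yukawa coupling gives $P=6y_t^2$, $4y_t^2$ and $2y_t^2$ for $H_u$, the
right-handed stop and the third generation squark doublet. The $H_u$ entry
gives Eq.~\eqref{newbound}. The Yukawa matrices are the only source of flavor
violation.

The radion mass depends on $V''$ and does not share the suppression. Dropping
$u^2$ as before and using $(x+x_0)u=(x_0-x)e^{-x}$, we find
$16\pi^2L^6V''\simeq-\int dx\,x^5u\simeq24(5-x_0)$. The canonically normalized
radion is $\sqrt{3/2}\,\MP\ln(L+\alpha)$, so
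\begin{equation}
m_{\rm radion}^2=\frac{2(L+\alpha)^2V''}{3\MP^2}
\simeq\left(0.26\,\frac{\mg^2}{\MP}\right)^2.
\end{equation}

We next consider the superpartner spectrum. The $U(1)_R$ symmetry forbids
gaugino masses and $A$ terms from the gravitational sector, and it forbids
$\langle F_\phi\rangle$, so there is no anomaly mediation. We obtain gaugino
masses and positive, flavor-blind scalar masses from an ordinary gauge
mediation sector \cite{GM} on the visible brane, with messengers in complete
$SU(5)$ multiplets well below $1/L$.\footnote{Gauge mediation with a heavy
gravitino was also suggested in the first paper of Ref.~\cite{LVS}.} Its vacuum
energy does not depend on $L$, so Eq.~\eqref{sumrule} is unchanged. The
gravitino mass is then limited by the requirement that Eq.~\eqref{twoloop} not
exceed the gauge-mediated masses.

For example, take $\mg=5\times10^{11}\GeV$ and $y_t=0.6$. The gravitational
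contributions are
\begin{equation}
m_{H_u}^2\simeq-(1.5\TeV)^2,\qquad
m_{\tilde t_R}^2\simeq-(1.2\TeV)^2,\qquad
m_{\tilde q_3}^2\simeq-(0.9\TeV)^2.
\end{equation}
For the first two generations, Eq.~\eqref{threeloop} gives $|m|$ of at most a
few hundred GeV, depending on the number of messengers. At the same gravitino
mass, Eq.~\eqref{unscreened} would give every scalar $m^2\simeq-(9.5\TeV)^2$.
The largest squared mass has been reduced by a factor of 40, and those of the
first two generations by about three orders of magnitude. Equation \eqref{tree}
gives $M_5\simeq1.0\times10^{16}\GeV$. This is the scale required for
perturbative unification in Ref.~\cite{Luty}, and the strong coupling scale of
the bulk, $(24\pi^3)^{1/3}M_5$ \cite{NDA}, is nine times higher.

The effects we have dropped can be estimated by power counting. We measure them
against Eq.~\eqref{unscreened}, since they need not respect the cancellation.
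Additional gravitational loops, and loops involving the hidden sector with
$F^2=-V$, are suppressed by $(M_5L)^{-3}\sim10^{-13}$. Higher-dimension
operators in the bulk or on the visible brane, including unification
thresholds, cost at least one power of $1/M_{\rm GUT}L\lesssim10^{-4}$. Heavy
bulk fields contribute exponentially little. All of these are well below
Eq.~\eqref{twoloop}. The large Einstein term makes the bending of the hidden
brane strongly coupled near $(M_5/\alpha)^{1/2}\sim10^{14}\GeV$ \cite{LPR}.
This is far above the loop momenta in Eq.~\eqref{master}, and we assume that
any new physics at that scale is localized at the hidden brane. Small
corrections to the hidden boundary condition change the function $\sigma(p)$,
but not Eq.~\eqref{master} or the condition $\int dp\,\sigma=0$.

Moduli localized at the hidden brane get masses of order $F/\MP$ from
gravitational-strength couplings, and a slight warping makes these large. Give
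the bulk a curvature $k\ll1/L$, with negative tension on the visible brane. At
maximal twist the hidden brane preserves the opposite supersymmetry, and its
supersymmetric tension is also negative \cite{flip}. A flat 4D metric then
requires $F^2\sim M_5^3k$, so we estimate $m_{\rm moduli}\sim\sqrt{kL}\,\mg$.
The scalar masses change by at most a fraction of order $kL$ of
Eq.~\eqref{unscreened}. For $kL\sim10^{-4}$ this is negligible compared with
Eq.~\eqref{twoloop}, and the moduli lie at $10^9$--$10^{10}\GeV$.

The model has some limitations. The hierarchy $\alpha M_5\sim10^4$ is
radiatively stable, but it is an input. Additional light bulk fields would
contribute to the force on the radion and spoil the cancellation, so moduli
cannot be spread through the bulk. The radion has a mass of about $27\TeV$ in
the example above. Its pseudoscalar partner is massless in perturbation theory,
and the goldstinos of the brane sectors stay light. We have not studied the
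cosmology of these fields. Finally, Eq.~\eqref{twoloop} would be absent if the
large Yukawa couplings were generated below $1/L$, for instance by confinement
\cite{NS}. The limit on $\mg$ would then come from Eq.~\eqref{threeloop}, but
we have not constructed such a visible sector.

To conclude, the one-loop supergravity correction is not the final limit on the
gravitino mass. When supergravity alone stabilizes the radius, the visible
scalars feel the bulk SUSY breaking only through the scale dependence of their
coupling to curvature. This comes from Yukawa couplings at two loops, and from
gauge couplings only at three. TeV superpartners and perturbative unification
can then coexist with a gravitino of about $5\times10^{11}\GeV$. This is some
500 times the mass reached in Ref.~\cite{Luty}, and 2.5 times the most that the
one-loop mass would allow.

\begin{thebibliography}{99}

\bibitem{AMSB}
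L.~Randall, R.~Sundrum, {\em Nucl.\ Phys.}\ {\bf B557}, 79 (1999)
[{\tt hep-th/9810155}];
G.F.~Giudice, M.A.~Luty, H.~Murayama, R.~Rattazzi,
{\em JHEP} {\bf 9812}, 027 (1998) [{\tt hep-ph/9810442}].

\bibitem{Luty}
M.A.~Luty, {\em Phys.\ Rev.\ Lett.}\ {\bf 89}, 141801 (2002)
[{\tt hep-th/0205077}].

\bibitem{AQ}
I.~Antoniadis, M.~Quir\'os, {\em Nucl.\ Phys.}\ {\bf B505}, 109 (1997)
[{\tt hep-th/9705037}].

\bibitem{GR}
T.~Gherghetta, A.~Riotto, {\em Nucl.\ Phys.}\ {\bf B623}, 97 (2002)
[{\tt hep-th/0110022}].

\bibitem{RSS}
R.~Rattazzi, C.A.~Scrucca, A.~Strumia, {\em Nucl.\ Phys.}\ {\bf B674}, 171
(2003) [{\tt hep-th/0305184}].

\bibitem{Buch}
I.L.~Buchbinder {\em et al.}, {\em Phys.\ Rev.}\ {\bf D70}, 025008 (2004)
[{\tt hep-th/0305169}].

\bibitem{GRSST}
T.~Gregoire, R.~Rattazzi, C.A.~Scrucca, A.~Strumia, E.~Trincherini,
{\em Nucl.\ Phys.}\ {\bf B720}, 3 (2005) [{\tt hep-th/0411216}].

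\bibitem{SS}
J.~Scherk, J.H.~Schwarz, {\em Phys.\ Lett.}\ {\bf B82}, 60 (1979).

\bibitem{BG}
K.~Benakli, A.~Goudeau, {\tt arXiv:2605.04146}.

\bibitem{LO}
M.A.~Luty, N.~Okada, {\em JHEP} {\bf 0304}, 050 (2003) [{\tt hep-th/0209178}].

\bibitem{LVS}
R.~Blumenhagen, J.P.~Conlon, S.~Krippendorf, S.~Moster, F.~Quevedo,
{\em JHEP} {\bf 0909}, 007 (2009) [{\tt arXiv:0906.3297}];
L.~Aparicio {\em et al.}, {\em JHEP} {\bf 1411}, 071 (2014)
[{\tt arXiv:1409.1931}].

\bibitem{GLN}
H.-S.~Goh, M.A.~Luty, S.-P.~Ng, {\em JHEP} {\bf 0501}, 040 (2005)
[{\tt hep-th/0309103}].

\bibitem{PP}
E.~Pont\'on, E.~Poppitz, {\em JHEP} {\bf 0106}, 019 (2001)
[{\tt hep-ph/0105021}].

\bibitem{GGM}
P.~Meade, N.~Seiberg, D.~Shih, {\tt arXiv:0801.3278};
J.-F.~Fortin, K.~Intriligator, A.~Stergiou, {\tt arXiv:1109.4940}.

\bibitem{LLP}
W.D.~Linch III, M.A.~Luty, J.~Phillips, {\em Phys.\ Rev.}\ {\bf D68}, 025008
(2003) [{\tt hep-th/0209060}].

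\bibitem{MV}
S.P.~Martin, M.T.~Vaughn, {\em Phys.\ Rev.}\ {\bf D50}, 2282 (1994)
[{\tt hep-ph/9311340}];
I.~Jack, D.R.T.~Jones, S.P.~Martin, M.T.~Vaughn, Y.~Yamada,
{\tt hep-ph/9407291}.

\bibitem{HLZ}
T.~Han, J.D.~Lykken, R.-J.~Zhang, {\em Phys.\ Rev.}\ {\bf D59}, 105006 (1999)
[{\tt hep-ph/9811350}];
H.M.~Lee, M.~Park, V.~Sanz, {\tt arXiv:1306.4107}.

\bibitem{Kahler}
M.T.~Grisaru, M.~Ro\v cek, R.~von Unge, {\tt hep-th/9605149};
A.~Brignole, {\em Nucl.\ Phys.}\ {\bf B579}, 101 (2000) [{\tt hep-th/0001121}].

\bibitem{AGLR}
N.~Arkani-Hamed, G.F.~Giudice, M.A.~Luty, R.~Rattazzi,
{\em Phys.\ Rev.}\ {\bf D58}, 115005 (1998) [{\tt hep-ph/9803290}].

\bibitem{GM}
For a review, see G.F.~Giudice, R.~Rattazzi, {\em Phys.\ Rept.}\ {\bf 322}, 419
(1999) [{\tt hep-ph/9801271}].

\bibitem{NDA}
Z.~Chacko, M.A.~Luty, E.~Pont\'on, {\em JHEP} {\bf 0007}, 036 (2000)
[{\tt hep-ph/9909248}].

\bibitem{LPR}
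M.A.~Luty, M.~Porrati, R.~Rattazzi, {\em JHEP} {\bf 0309}, 029 (2003)
[{\tt hep-th/0303116}].

\bibitem{flip}
P.~Brax, A.~Falkowski, Z.~Lalak, {\tt hep-th/0107257};
J.~Bagger, D.~Belyaev, {\em JHEP} {\bf 0306}, 013 (2003)
[{\tt hep-th/0306063}].

\bibitem{NS}
A.E.~Nelson, M.J.~Strassler, {\em Phys.\ Rev.}\ {\bf D56}, 4226 (1997)
[{\tt hep-ph/9607362}].

\end{thebibliography}
\end{document}
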